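\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1: }}{\qed\medskip\par}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Lipschitz families of surfaces lying in a null set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The purpose of this note is to strengthen a packing theorem of Wisewell
\cite{wisewell}. Given $f:\R^p\times\R^q\times\R^d\to\R^{n-d}$, where
$1\le d<n$, and a function $\phi:\R^p\to\R^q$, write
$f_t=f(\cdot\,,\cdot\,,t)$ and
$$\Gamma(y,\omega):=\left\{\begin{pmatrix}f(y,\omega,t)\\t\end{pmatrix}:t\in\R^d\right\},
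\qquad E_f(\phi):=\bigcup_{y\in\R^p}\Gamma\bigl(y,\phi(y)\bigr).$$
The parameters $y$ of the $d$-dimensional surface $\Gamma(y,\omega)$ are
prescribed, while the parameters $\omega$ are at our disposal. We say that
$\phi$ {\em packs} $f$ if $E_f(\phi)$ is a null subset of $\R^n$.

\begin{thm}[Wisewell]\label{wis}
Let $p\le n-d\le q$. A single function $\psi:\R^p\to\R^q$ packs every
measurable $f$ such that, for almost every $t$, the map $f_t$ is $C^1$ and
$\partial f_t/\partial\omega$ is Lipschitz and has rank $n-d$ everywhere.
\end{thm}

The case $p=q=n-d=1$, $f=g(y,t)-\omega$ is due to Sawyer \cite{sawyer}.
Wisewell suggested that the inequalities between the parameters might be
necessary, and that the $C^1$ hypothesis might be relaxed a little. She also
observed that the Lipschitz condition on the Jacobian can be dropped if
$\psi$ is allowed to depend on $f$.

We shall show that one free parameter is enough in every codimension, that
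no derivatives are needed, and that $\psi$ can still be independent of $f$.
Call a map $\Phi:\R^p\times\R^q\to\R^{n-d}$ {\em regular} at $(y,\omega)$
if, for some $\beta>0$,
$$|\Phi(y',\omega')-\Phi(y,\omega)|=O\bigl(|y'-y|+|\omega'-\omega|^\beta\bigr)
\qquad\mbox{as }(y',\omega')\to(y,\omega).$$
Locally Lipschitz maps and differentiable maps are regular everywhere. Say
that $\Phi$ is {\em of finite type} at $(y,\omega)$ if there are $v\in\Z^q$
and $\kappa>0$ such that
$$|\Phi(y,\omega+hv)-\Phi(y,\omega)|\ge h^\kappa
\qquad\mbox{for all sufficiently small }h>0.$$
This holds if a single entry of $\partial\Phi/\partial\omega$ exists and is
non-zero at the point. For smooth $\Phi$ it holds unless the
$\omega$-derivatives of all positive orders vanish there, because a non-zero
polynomial cannot vanish on $\Z^q$. In both definitions the constants, the
exponents and $v$ may vary arbitrarily from point to point.

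Our main result is as follows.
\begin{thm}\label{main}
For all $p,q\ge1$ there is a bounded Borel function $\psi:\R^p\to\R^q$
which, whenever $p\le n-d$, packs every measurable $f$ such that for almost
every $t$
\begin{enumerate}
\item[\rm(a)] $f_t$ is regular at every point, and
\item[\rm(b)] for almost every $y$, $f_t$ is of finite type at $(y,\omega)$
for all $\omega$.
\end{enumerate}
\end{thm}
This contains Theorem~\ref{wis}. It shows, for instance, that a Lipschitz
$(n-1)$-parameter family of curves $x=g(y,t)$ in $\R^n$ can be moved into a
null set by translations parallel to any one given direction in $\R^{n-1}$,
where Theorem~\ref{wis} needs $n-1$ independent directions. For analytic
families the same $\psi$ is an optimal choice, with no further hypothesis.
\begin{cor}\label{analytic}
Let $p\le n-d$, let $f$ be measurable, and let $f_t$ be real-analytic for
almost every $t$. Then $E_f(\psi)\setminus E_f(\phi)$ is null for every
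function $\phi$. In particular, if any function packs $f$ then $\psi$ does.
\end{cor}

In Section~\ref{sec:sharp} we show that Theorem~\ref{main} is sharp in three
respects. It fails whenever $p>n-d$, however large $q$ is. When $p=n-d$, the
term $|y'-y|$ in the definition of regularity cannot be replaced by
$|y'-y|^\alpha$ for any $\alpha<1$. Also, when $p=n-d$ and $q=1$, no
measurable function packs all the $C^\infty$ families that are injective in
$\omega$, so a quantitative condition such as (b) is needed.

If the function may depend on $f$, we can go further. The next theorem
decides exactly when a family can be packed using arbitrarily small changes
of $\omega$: it is enough that the surfaces can be moved off themselves.
\begin{thm}\label{crit}
Let $p\le n-d$ and let $f$ be measurable. Suppose that for almost every $t$
the map $f_t$ is continuous and satisfies
$$|f_t(y,\omega)-f_t(y',\omega)|\le C|y-y'|^{p/(n-d)}$$
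on each bounded set, where $C$ may depend on $t$ and on the set. Then the
following are equivalent.
\begin{enumerate}
\item[\rm(i)] For every non-empty open $U\subseteq\R^q$, some Borel function
$\phi:\R^p\to U$ packs $f$.
\item[\rm(ii)] For every non-empty open $U\subseteq\R^q$, there are
$\phi_0,\phi_1:\R^p\to U$ such that
$\bigcup_y\bigl(\Gamma(y,\phi_0(y))\cap\Gamma(y,\phi_1(y))\bigr)$ is null.
\end{enumerate}
Both hold if, for almost every $(y,t)$, all level sets of
$\omega\mapsto f(y,\omega,t)$ are null.
\end{thm}
The exponent $p/(n-d)$ is best possible for all values of the parameters.

Sawyer and Wisewell choose $\psi$ so as to cancel the linear term in the
Taylor expansion of $f_t$. We have no such term, since Rademacher's theorem
says nothing about $f_t$ on the graph of $\psi$, which is a null set.
Instead we let $\psi$ jump between two nearby values, at very different
rates on different cubes, and show that the images of the pieces are forced
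to overlap. We first construct $\psi$, then prove that the slices at fixed
$t$ are null, and deduce Theorem~\ref{main} from Fubini's theorem.
Theorem~\ref{crit} and the examples follow, and related work is discussed at
the end.

\section[Construction of $\psi$]{Construction of $\boldsymbol{\psi}$}
\label{sec:psi}
Put $m=n-d$. We use the maximum norm on every Euclidean space, and write
$|S|$ for the Lebesgue outer measure of a set $S$. Thus a subset of $\R^m$
of diameter $\ell$ has measure at most $\ell^m$. Cubes have sides parallel
to the axes, have non-empty interior, and are closed unless we say
otherwise. Let
$$\sigma(r)=\sum_{i=1}^\infty2^{-i}r^{1/i},\qquad\rho(h)=e^{-1/h}.$$
Since $\sigma$ is continuous, increasing and concave, with $\sigma(0)=0$,
$$D\bigl((y,\omega),(y',\omega')\bigr):=\max\bigl\{|y-y'|,\ \sigma(|\omega-\omega'|)\bigr\}$$
is a metric on $\R^{p+q}$ which gives the usual topology. For
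$z=(y,\omega)$ and $v\in\R^q$ we abbreviate $(y,\omega+v)$ to $z+v$.

For $v\in\Z^q\setminus\{0\}$ and an integer $k\ge1$, let $\F(v,k)$ be the
class of all pairs $(F,Z)$ where $F:\R^{p+q}\to\R^p$ is $1$-Lipschitz with
respect to $D$, and $Z\subseteq\R^{p+q}$ is any set such that
\begin{equation}\label{class}
|F(z)-F(z')|+D(z+hv,z')\ge\frac{\rho(h)}k
\qquad\mbox{for all }z,z'\in Z\mbox{ and }0<h<\frac1k.
\end{equation}
We shall see that the maps in Theorem~\ref{main} break up into countably
many pieces of this kind.

A {\em box} is a set $Q\times B$, where the {\em base} $Q$ is a dyadic cube
in $\R^p$ and $B$ is a cube in $\R^q$. It is {\em thin} if $\sigma(\diam B)$
is at most the side of $Q$, in which case its $D$-diameter equals that side.
A {\em staircase} in $Q\times B$ is a union of finitely many boxes contained
in $Q\times B$ whose bases tile $Q$. By subdividing the bases and shrinking
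the second factors, we can find inside any staircase another one whose boxes
are thin and as small as we like.

If $\eta$ is a power of $2$, let $[S]_\eta$ be the union of the half-open
dyadic cubes of side $\eta$ that meet $S$. This set shrinks as $\eta$
decreases. Let $\F$ be one of the classes $\F(v,k)$. Call $\lambda>0$
{\em admissible} for $\F$ if for every box $Q\times B$ there are a staircase
$K$ in $Q\times B$ and a scale $\eta$ such that
\begin{equation}\label{adm}
\bigl|[F(K\cap Z)]_\eta\bigr|\le\lambda|Q|\qquad\mbox{for all }(F,Z)\in\F.
\end{equation}
It is essential that $K$ and $\eta$ do not depend on $(F,Z)$. Taking $K$ to
be a single thin box and $\eta$ small shows that $2$ is admissible. Let
$\lambda(\F)$ be the infimum of the admissible numbers.

Now take a sequence $\F_1,\F_2,\dots$ in which each class $\F(v,k)$ occurs
infinitely often, and let $K_0=[0,1]^p\times[0,1]^q$. To obtain $K_s$ from
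$K_{s-1}$, replace each box of $K_{s-1}$ by a staircase in it which
satisfies \eqref{adm} with $\F=\F_s$ and $\lambda=\lambda(\F_s)+1/s$, and
whose boxes are thin with bases of side at most $2^{-s}$. These boxes are
the children of the box they replace. Let
$$K_\infty=\bigcap_{s}K_s.$$
If we regard the bases as half-open, each $y\in[0,1)^p$ determines a nested
sequence of boxes, which shrinks to a point $(y,\psi(y))$ of the compact set
$K_\infty$. This defines $\psi$ on $[0,1)^p$ as a uniform limit of step
functions, and we extend it to be $\Z^p$-periodic. If no coordinate of
$y\in[0,1)^p$ is a dyadic rational, then $(y,\psi(y))$ is the only point of
$K_\infty$ above $y$.

Thinness lets us ignore null sets of parameters.
\begin{lem}\label{thin}
Let $m\ge p$, let $A\subseteq\R^p$, and let $F:\R^{p+q}\to\R^m$ be
$1$-Lipschitz with respect to $D$. If $m>p$ or $|A|=0$, then
$F\bigl(K_\infty\cap(A\times\R^q)\bigr)$ is null.
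\end{lem}
\begin{pf}
A thin box with base of side $\ell$ has image of measure at most $\ell^m$.
Hence $|F(K_s)|\le2^{-s(m-p)}$, which settles the case $m>p$. If $m=p$, let
$O\supseteq A$ be open. Among the boxes of $K_1,K_2,\dots$ with base
contained in $O$, select those that have no ancestor of the same kind. They
cover $K_\infty\cap(A\times\R^q)$ and their bases do not overlap. So the
image has measure at most $|O|$, which can be made arbitrarily small.
\end{pf}

\section{The slices are null}
The main task is to prove that $\lambda(\F)=0$. We need to know that
Lipschitz images of a cube have uniformly small boundaries.
\begin{lem}\label{boundary}
For every cube $Q\subset\R^p$ and $\eps>0$ there is $\delta>0$ such that,
for every $1$-Lipschitz $g:Q\to\R^p$, the points within distance $\delta$ of
the boundary of $g(Q)$ form a set of measure at most $\eps$.
\end{lem}
\begin{pf}
Otherwise there are $1$-Lipschitz maps $g_i$ such that the set $V_i$ of
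points within $1/i$ of the boundary of $g_i(Q)$ has measure greater than
$\eps$. After adding constants and passing to a subsequence, $g_i$ converges
uniformly to a Lipschitz map $g$. The sets $V_i$ lie in a fixed bounded set.
So dominated convergence gives a contradiction once we show that almost
every $x$ lies in only finitely many of them.

This is clear if $x\notin g(Q)$. By Rademacher's theorem and the area
formula, almost every $x\in g(Q)$ equals $g(y)$ for an interior point $y$ of
$Q$ at which $g$ has an invertible derivative $L$. Choose $r>0$ such that
$|u|\le r$ implies $y+u\in Q$ and $|u-L^{-1}(g(y+u)-x)|\le r/2$. For all
large $i$ and all $x'$ in a fixed neighbourhood of $x$, the map
$$u\mapsto u-L^{-1}\bigl(g_i(y+u)-x'\bigr)$$
sends $\{|u|\le r\}$ into itself, and so has a fixed point by Brouwer's
theorem. Thus $g_i(Q)$ contains this neighbourhood, and $x\notin V_i$ for
large $i$.
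\end{pf}

\begin{lem}\label{gain}
Let $\F=\F(v,k)$. If $\lambda\in(0,2]$ is admissible for $\F$, then so is
$\lambda-\lambda^3/32$. Consequently $\lambda(\F)=0$.
\end{lem}
\begin{pf}
The iterates of $\lambda\mapsto\lambda-\lambda^3/32$ starting from $2$
decrease to zero, so we need only prove the first assertion. Fix a box
$Q\times B$ and put $\eps=\lambda^2/16$.

\smallskip\noindent{\em The staircase.}
Take $\delta$ from Lemma~\ref{boundary}, applied with $\eps|Q|$ in place of
$\eps$. Choose $0<h<1/k$ with $\sigma(h|v|)\le\delta/2$, so small that the
interior of $B$ contains two points $\omega_0$ and $\omega_1=\omega_0+hv$.
Divide $Q$ into dyadic cubes $R_1,\dots,R_N$ of a common side $\ell$, where
\begin{equation}\label{ell}
3\ell<\min\{\delta,\ \rho(h)/k\}.
\end{equation}
We treat these cubes in order, choosing two dyadic scales $r_i$ and $\eta_i$
for $R_i$. Call a Borel set $W\subseteq\R^p$ {\em $i$-solid} if
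$$\bigl|\{x\in W:\dist(x,\R^p\setminus W)\le3r_i\}\bigr|\le\eps\ell^p.$$
Choose $r_i\le\ell/2$ so small that all the following sets are $i$-solid:
\begin{enumerate}
\item\label{solid1} Unions of at most $2N$ sets, each a $1$-Lipschitz image
of a cube of side $\ell$. Here we use Lemma~\ref{boundary} with
$\eps\ell^p/(2N)$ in place of $\eps$.
\item\label{solid2} If $i>1$, unions of half-open dyadic cubes of side
$\eta_{i-1}$ with total measure at most $2|Q|$. Here it is enough that
$12p|Q|r_i/\eta_{i-1}\le\eps\ell^p$.
\end{enumerate}
Divide $R_i$ into dyadic cubes of side $r_i$, which we call {\em cells}.
Give each cell a colour, $0$ or $1$, so that in each dyadic cube of side
$2r_i$ in $R_i$ half of the cells have each colour. For a cell $P$ of colour
$j$, take a cube $B_P\subseteq B$ centred at $\omega_j$ such that
$P\times B_P$ is thin. Since $\lambda$ is admissible, there is a staircase
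$K_P$ in $P\times B_P$ satisfying \eqref{adm} with $P$ in place of $Q$. We
can use the same scale $\eta_i$ for all the cells of $R_i$, and can take
$\eta_i\le r_i$ and, if $i>1$, $\eta_i\le\eta_{i-1}$.

When all the $R_i$ have been treated, $K=\bigcup_PK_P$ is a staircase in
$Q\times B$. We show that $K$ and $\eta_N$ satisfy \eqref{adm} with the
improved constant.

\smallskip\noindent{\em Three observations.}
Fix $(F,Z)\in\F$. The maps $g_j=F(\cdot\,,\omega_j)$ are $1$-Lipschitz. Put
$$G_i=g_0(R_i)\cup g_1(R_i),\qquad H_i=\bigcup_{b>i}G_b.$$
For a cell $P$ of $R_i$ put $S_P=[F(K_P\cap Z)]_{\eta_i}$, so that
$|S_P|\le\lambda|P|$. Let $\Sigma_i$ be the union of the $S_P$ over all
cells of $R_1,\dots,R_i$, with $\Sigma_0=\emptyset$. Conditions \ref{solid1}
and \ref{solid2} show that $H_i$ and $\Sigma_{i-1}$ are $i$-solid. Since
$[F(K\cap Z)]_{\eta_N}\subseteq\Sigma_N$, it is enough to prove that the
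non-negative quantity
$$\Delta:=\lambda|Q|-|\Sigma_N|$$
is at least $\lambda^3|Q|/32$. If $P\subset R_i$ has colour $j$ and $\hat P$
is the dyadic cube of side $2r_i$ containing it, then, because $P\times B_P$
is thin and $\eta_i\le r_i$,
\begin{equation}\label{near}
|x-g_j(y)|\le3r_i\qquad\mbox{for all }x\in S_P,\ y\in\hat P.
\end{equation}
Call a cell $P$ of $R_i$ {\em redundant} if $S_P\subseteq\Sigma_{i-1}$. We
shall use the following facts.
\begin{enumerate}
\item[(A)] If a family of cells has total measure $\mu$, the union of the
corresponding sets $S_P$ has measure at least $\lambda\mu-\Delta$.
\item[(B)] The redundant cells have total measure at most $\Delta/\lambda$.
\item[(C)] If $W$ is $i$-solid, the cells $P$ of $R_i$ with $S_P\subseteq W$
have total measure at least $\frac12\bigl(|G_i\cap W|-\eps|R_i|\bigr)$.
\end{enumerate}
For (A), the remaining cells contribute at most $\lambda(|Q|-\mu)$ to
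$|\Sigma_N|$. For (B), induction on $i$ shows that $\Sigma_i$ is unchanged
if all redundant cells are omitted; so if they have total measure $\mu$ then
$|\Sigma_N|\le\lambda(|Q|-\mu)$. For (C), let
$W'=\{x:\dist(x,\R^p\setminus W)>3r_i\}$ and fix $j$. The dyadic cubes
$\hat P\subseteq R_i$ of side $2r_i$ for which $g_j(\hat P)$ meets $W'$ have
total measure at least $|g_j(R_i)\cap W'|$, since
$|g_j(\hat P)|\le|\hat P|$. Half of each such cube consists of cells of
colour $j$, and these have $S_P\subseteq W$ by \eqref{near}. Adding the two
colours gives measure at least $\frac12|G_i\cap W'|$, and (C) follows.

\smallskip\noindent{\em Different cubes $R_i$ have overlapping images.}
We have $|g_0-g_1|\le\delta/2$ and $3r_i\le\delta/2$. By \eqref{near}, each
point of $\Sigma_N$ is therefore within $\delta$ of both $g_0(Q)$ and
$g_1(Q)$. If it lies outside one of these sets, it is within $\delta$ of the
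boundary of that set. So the choice of $\delta$ gives
$$|g_0(Q)\cap g_1(Q)|\ge|\Sigma_N|-2\eps|Q|=(\lambda-2\eps)|Q|-\Delta.$$
Call $R_i$ {\em bad} if $g_0(R_i)$ meets $g_1(R_i)$. Suppose that a bad cube
had cells $P,P'$ of colours $0,1$ with points $z\in K_P\cap Z$ and
$z'\in K_{P'}\cap Z$. Then $F(z)$ and $F(z')$ would both be within $\ell$ of
a common point of $g_0(R_i)$ and $g_1(R_i)$, while
$D(z+hv,z')\le\max\{\ell,2r_i\}=\ell$. The left side of \eqref{class} would
be at most $3\ell$, contradicting \eqref{ell}. Hence in a bad cube all the
cells of one colour have $S_P=\emptyset$, and so are redundant.

By (B), the bad cubes have total measure at most $2\Delta/\lambda$, and so
do their images under $g_0$. Any point of $g_0(Q)\cap g_1(Q)$ outside these
images lies in $G_i$ for two different values of $i$, and hence in some
$G_i\cap H_i$. As $\lambda\le2$, we obtain
\begin{equation}\label{overlap}
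\sum_{i=1}^N|G_i\cap H_i|\ge(\lambda-2\eps)|Q|-\frac{4\Delta}\lambda.
\end{equation}

\noindent{\em The overlap produces redundant cells.}
Consider the cells $P$ such that $S_P\subseteq H_i$, where $R_i$ is the cube
containing $P$. By (C) and \eqref{overlap} their total measure is at least
$\frac12(\lambda-3\eps)|Q|-2\Delta/\lambda$. By (A), the union $X$ of the
corresponding sets $S_P$ satisfies
$$|X|\ge\frac\lambda2(\lambda-3\eps)|Q|-3\Delta
\ge\Bigl(\frac{\lambda^2}2-3\eps\Bigr)|Q|-3\Delta.$$
Each point of $X$ lies in $\Sigma_i\cap G_b$ for some $i<b$, so
$\sum_b|G_b\cap\Sigma_{b-1}|\ge|X|$. Applying (C) in each $R_b$ with
$W=\Sigma_{b-1}$, we find that the redundant cells have total measure at
least
$$\frac12\bigl(|X|-\eps|Q|\bigr)\ge\frac{\lambda^2}8|Q|-\frac32\Delta.$$
Now (B) and $\lambda\le2$ give $\Delta\ge\lambda^3|Q|/8-3\Delta$, that is,
$\Delta\ge\lambda^3|Q|/32$.
\end{pf}

We can now deal with a single slice. The map in the next lemma is not
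assumed to be continuous, or even measurable.
\begin{lem}\label{slice}
Let $m\ge p$, let $\Phi:\R^{p+q}\to\R^m$ be any map, and let
$A\subset\R^p$ be null. Let $X$ be the set of points
$z=(y,\omega)\in K_\infty$ such that $\Phi$ is regular at $z$, and either
$y\in A$ or $\Phi$ is of finite type at $z$. Then $\Phi(X)$ is null.
\end{lem}
\begin{pf}
Let $X_k$ be the set of $z\in X$ such that
\begin{equation}\label{ptwise}
|\Phi(z')-\Phi(z)|\le kD(z,z')\qquad
\mbox{for all }z'\in\R^{p+q}\mbox{ with }D(z,z')\le1/k.
\end{equation}
For every $\beta>0$ we have $r^\beta=O(\sigma(r))$ as $r\to0$, so these sets
increase to $X$. If $Z\subseteq X_k$ has $D$-diameter at most $1/k$, then
$\Phi/k$ is $1$-Lipschitz on $Z$. Extending each component by McShane's
formula, we get a $1$-Lipschitz map $F$ on $(\R^{p+q},D)$ that equals
$\Phi/k$ on $Z$. Each $X_k$ is a finite union of such sets $Z$. So
Lemma~\ref{thin} disposes of the case $m>p$, and also of the points with
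$y\in A$.

Now let $m=p$. Since $\rho(h)=o(h^\kappa)$ for every $\kappa$, each
remaining point belongs to one of the countably many sets
$$X_{v,k}=\bigl\{z\in X_k:|\Phi(z+hv)-\Phi(z)|\ge\rho(h)\mbox{ for }0<h<1/k\bigr\}.$$
Let $Z\subseteq X_{v,k}$ have $D$-diameter at most $1/k$, and let $F$ be as
above. It is enough to show that $F(Z)$ is null.

We claim that $(F,Z)\in\F(v,k)$. Take $z,z'\in Z$ and $0<h<1/k$. If
$D(z+hv,z')>1/k$ then \eqref{class} holds because $\rho\le1$. Otherwise
\eqref{ptwise} at the point $z'$ gives
$$\rho(h)\le|\Phi(z+hv)-\Phi(z')|+|\Phi(z')-\Phi(z)|
\le kD(z+hv,z')+k|F(z')-F(z)|,$$
which is \eqref{class} again. Whenever $\F_s=\F(v,k)$, we may therefore sum
\eqref{adm} over the boxes of $K_{s-1}$ and use Lemma~\ref{gain} to get
$|F(Z)|=|F(K_s\cap Z)|\le1/s$. This happens for infinitely many $s$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
The hypotheses are invariant under translation in $y$ and $\psi$ is
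periodic, so we may restrict to $y\in[0,1)^p$. It is then enough to show
that
$$E:=\bigl\{(x,t):x\in f_t(K_\infty)\bigr\}$$
is null. By (a), after changing $f$ on a null set of $t$ we may assume that
every $f_t$ is continuous. The map $t\mapsto f_t(z)$ is measurable for
almost every $z$, and hence by continuity for every $z$. If $(z_i)$ is a
dense sequence in the compact set $K_\infty$, then $E$ is the zero set of
$\inf_i|x-f_t(z_i)|$, and so is measurable.

Fix $t$ satisfying (a) and (b). Let $A$ be the null set of those $y$ which
have a dyadic rational coordinate, or for which $f_t$ is not of finite type
at $(y,\psi(y))$. Lemma~\ref{slice} applies to $\Phi=f_t$ with
$X=K_\infty$, so the slice of $E$ at $t$ is null. By Fubini's theorem, so is
$E$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{analytic}]
We may assume that every $f_t$ is analytic. Let $T$ be the measurable set of
$t$ for which $f_t$ is not independent of $\omega$. For $t\notin T$ the
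slices of $E_f(\psi)$ and $E_f(\phi)$ coincide. For $t\in T$, those $y$ for
which $f_t(y,\cdot)$ is constant lie in the zero set of a non-zero analytic
function, and so form a null set. For any other $y$, the map $f_t$ is of
finite type at every $(y,\omega)$. Now redefine $f_t$ to be
$(\omega^1,0,\dots,0)$ for $t\notin T$ and apply Theorem~\ref{main}.
\end{pf}

\section[Functions depending on $f$]{Functions depending on $\boldsymbol{f}$}
When only one family is involved, a random colouring can take the place of
the separated scales in Lemma~\ref{gain}.
\medskip\par
\begin{pf}[Proof of Theorem~\ref{crit}]
To see that (i) implies (ii), take $\phi_0=\phi_1=\phi$. Conversely, assume
(ii). Fix a unit dyadic cube $Q^*$ and a cube $B^*\subset U$; it is enough
to define $\phi$ on the half-open version of $Q^*$.

Outside a null set of $t$, the map $t\mapsto f_t$ is measurable with values
in the separable Banach space $C(Q^*\times B^*;\R^m)$, and the best H\"older
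constant in $y$ is a finite measurable function of $t$. By Lusin's theorem
there are compact sets $T_1\subseteq T_2\subseteq\cdots$, covering almost
all of $\R^d$, such that on each $Q^*\times B^*\times T_s$ the function $f$
is continuous and the H\"older constant is bounded. Fix $T=T_s$, and for
$K\subseteq Q^*\times B^*$ put
$$E(K)=\bigl\{(f_t(z),t):z\in K,\ t\in T\bigr\}.$$
We claim that every box $Q\times B\subseteq Q^*\times B^*$ contains
staircases $K$ with $|E(K)|$ arbitrarily small. Granted this, we choose
nested staircases as in Section~\ref{sec:psi}, the $s$th of which has
$|E(K)|<1/s$ for $T=T_s$. The function they define proves (i).

Suppose that the infimum $a$ of $|E(K)|$ over staircases in $Q\times B$ is
positive. By the H\"older condition and uniform continuity, there is a
constant $C_0$ such that
\begin{equation}\label{small}
|E(R\times B')|\le C_0|R|
\end{equation}
for every cube $R\subseteq Q$, provided that the cube $B'\subseteq B$ is
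small enough in terms of $R$. Indeed, each slice of this set then has
diameter $O(|R|^{1/m})$.

Let $\eps>0$ and choose a staircase $K$ with $|E(K)|<a+\eps$. For each box
$Q'\times B'$ of $K$, apply (ii) to the interior of $B'$. Cover the finitely
many resulting null sets by an open set $O$ with $|O|<\eps$. For $y\in Q'$,
the sets $E(\{(y,\phi_0(y))\})$ and $E(\{(y,\phi_1(y))\})$ intersect only
inside $O$. By compactness, this remains true when the two points are
replaced by small neighbourhoods in $Q'\times B'$. Since each $Q'$ is
compact, we can tile $Q$ by finitely many dyadic cubes $R_i$ and find boxes
$R_i\times B_{ij}\subseteq K$, $j=0,1$, such that the sets
$E_{ij}=E(R_i\times B_{ij})$ satisfy $E_{i0}\cap E_{i1}\subseteq O$. We
shrink the $B_{ij}$ until \eqref{small} holds for them.

The function $\nu=\sum_{i,j}\mathbf 1_{E_{ij}}$ has integral at most
$2C_0|Q|$. So $\nu\le M:=4C_0|Q|/a$ outside a set of measure at most $a/2$.
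Choose $j(i)\in\{0,1\}$ independently and uniformly at random, and let
$K'=\bigcup_iR_i\times B_{i\,j(i)}$. This is a staircase contained in $K$. A
point $w\notin O$ lies in at most one of $E_{i0},E_{i1}$ for each $i$, so it
lies outside $E(K')$ with probability $2^{-\nu(w)}$. Taking expectations,
$$a\le|E(K)|-\int_{E(K)\setminus O}2^{-\nu}
\le a+\eps-2^{-M}\Bigl(\frac a2-\eps\Bigr).$$
As $M$ does not depend on $\eps$, this is false for small $\eps$, and the
claim follows.

Finally, suppose that the level sets are null for almost every $(y,t)$. By
Fubini's theorem, any cube in $\R^q$ contains points $\omega_0,\omega_1$
such that $\{y:f_t(y,\omega_0)=f_t(y,\omega_1)\}$ is null for almost every
$t$. A locally $p/m$-H\"older map takes null sets in $\R^p$ to null sets in
$\R^m$. So with $\phi_j\equiv\omega_j$, almost every slice of the set in
(ii) is null. The part of that set with $y\in Q^*$ and $t\in T_s$ is
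compact, and hence null, for all $Q^*$ and $s$. This proves (ii).
\end{pf}

\section{The hypotheses are sharp}\label{sec:sharp}
The first example shows that the range $p\le n-d$ and the exponents of
$|y-y'|$ in Theorems~\ref{main} and~\ref{crit} cannot be improved. Sawyer
\cite{sawyer} gave H\"older counterexamples in the case $p=m=1$. The proof
below is the standard energy argument of Kaufman \cite{kaufman}.
\begin{prop}\label{range}
Let $0<\alpha\le1$ and $p>\alpha m$. There is a continuous
$g:\R^p\times\R^d\to\R^m$, which is $\alpha$-H\"older in $y$ uniformly in
$t$, and linear in $y$ if $\alpha=1$, such that for every $q$ and every
linear $L:\R^q\to\R^m$, no function packs $f(y,\omega,t)=g(y,t)+L\omega$.
\end{prop}
\begin{pf}
There are $M$, $c>0$ and $\iota:\R^p\to\R^M$ with
$$c|y-y'|^\alpha\le|\iota(y)-\iota(y')|\le|y-y'|^\alpha.$$
For $\alpha=1$ take the identity, and for $\alpha<1$ this is Assouad's
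embedding theorem \cite{assouad}. Using a Peano curve, choose a continuous
map $t\mapsto\Lambda(t)$ from $\R^d$ to the $m\times M$ matrices with
entries in $[0,1]$, which carries Lebesgue measure on $[0,1]^d$ to Lebesgue
measure on these matrices. Put $g(y,t)=\Lambda(t)\iota(y)$. Integrating
first over the column that multiplies the largest component of
$\iota(y)-\iota(y')$, we get
\begin{equation}\label{trans}
\bigl|\{t\in[0,1]^d:|g(y,t)-g(y',t)-w|\le2r\}\bigr|
\le\Bigl(\frac{4r}{c|y-y'|^\alpha}\Bigr)^m
\qquad(w\in\R^m,\ r>0).
\end{equation}
Let $\phi$ be any function and let $O\supseteq E_f(\phi)$ be open. By
compactness there are a step function $\tau:[0,1]^p\to\R^m$ and $r>0$ such
that $(x,t)\in O$ whenever $t\in[0,1]^d$ and $|x-g(y,t)-\tau(y)|\le r$ for
some $y\in[0,1]^p$. Hence the function
$$u(x,t)=(2r)^{-m}\bigl|\{y\in[0,1]^p:|x-g(y,t)-\tau(y)|\le r\}\bigr|$$
on $\R^m\times[0,1]^d$ vanishes outside $O$. Its integral is $1$, and
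\eqref{trans} gives
$$\int u^2\le\Bigl(\frac2c\Bigr)^m\int_{[0,1]^p}\int_{[0,1]^p}
\frac{dy\,dy'}{|y-y'|^{\alpha m}}=:I<\infty.$$
By the Cauchy--Schwarz inequality $|O|\ge1/I$, and so $|E_f(\phi)|\ge1/I$.
\end{pf}

The second example concerns condition (b). Superscripts denote components.
\begin{prop}\label{flat}
Let $p=m$. For every measurable $\phi:\R^p\to\R^q$ there is a $C^\infty$ map
$f$, with $f^1$ strictly increasing in $\omega^1$, which $\phi$ does not
pack.
\end{prop}
\begin{pf}
By Lusin's theorem, $\phi^1$ agrees with a continuous function
$u:\R^p\to\R$ on a set $A$ of positive measure. List all triples
$(V_i,a_i,e_i)$ in which $V_i\subset\R^p$ is an open cube with rational
vertices, $a_i$ is rational, $e_i=\pm1$, and $e_i(a_i-u)>0$ on $V_i$. Let
$\chi_i$ be smooth, positive on $V_i$ and zero elsewhere, and set
$\rho(h)=0$ for $h\le0$. If $c_i>0$ tends to zero fast enough, then
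$$\theta(y,\omega)=\sum_ic_ie_i\chi_i(y)\,\rho\bigl(e_i(\omega^1-a_i)\bigr)$$
is $C^\infty$. Every term is non-decreasing in $\omega^1$ and vanishes when
$\omega^1=u(y)$. At any other point some term has positive
$\omega^1$-derivative. So $f(y,\omega,t)=y+(\theta(y,\omega),0,\dots,0)$ has
the required monotonicity, and $E_f(\phi)\supseteq A\times\R^d$.
\end{pf}
By Theorem~\ref{crit} this $f$ is packed by some other function, so it is
only universality that fails.

\section{Discussion}
The proof of Theorem~\ref{main} gives a little more than was stated. We
could replace $\sigma$ by any increasing concave modulus of continuity, and
$\rho$ by any function with values in $(0,1]$. Thus one function serves for
any prescribed degree of roughness or flatness in $\omega$, while by
Proposition~\ref{flat} no measurable function serves for all of them. If $f$
is continuous, the null set $E$ containing the surfaces with $y\in[0,1)^p$
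is closed. Also, (b) was used only at $\omega=\psi(y)$. It follows from
Fubini's theorem that if almost every $f_t$ is locally Lipschitz and
$\partial f/\partial\omega\ne0$ almost everywhere, then $\psi+c$ packs $f$
for almost every $c\in\R^q$.

Fraser \cite{fraser} proved an analogue of Theorem~\ref{wis} over local
fields, again assuming full rank and a strong form of differentiability.
Below $C^1$, Laczkovich and M\'ath\'e \cite{lm} showed that the horizontal
translates of the graph of an absolutely continuous function can be moved
vertically into a plane null set, by a function chosen to suit the graph.
They also use the compactness argument by which we passed from arbitrary
functions to step functions. For translations with $p=1$ and $q=n-d=2$, the
exponent in Theorem~\ref{crit} is familiar from probability: planar Brownian
motion plus a fixed $\frac12$-H\"older drift has a null range, and this
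fails for smaller exponents \cite{graversen,legall}.

Several of our devices have earlier sources. Meeting countably many
requirements by nested approximation is the scheme behind the Baire category
constructions in \cite{korner,cchk}. Forcing all Lipschitz images of a set
to overlap is in the spirit of the example of Vitushkin, Ivanov and Melnikov
of a set of positive length that has no Lipschitz map onto a segment
\cite{vim,keleti}. Independent random choices were used to construct
Kakeya-type sets by Bateman and Katz \cite{bk}.

We leave two questions open. When $p<n-d$, we do not know whether the term
$|y'-y|$ in Theorem~\ref{main}(a) can be replaced by $|y'-y|^{p/(n-d)}$,
that is, whether there is a universal function at the critical exponent.
When $p>n-d$, Proposition~\ref{range} rules out a general packing theorem,
but we have not decided which individual families can be packed. For
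analytic plane curves with $p=2$, the corresponding question about
Nikodym-type sets is answered in \cite{ccgsyz}.

\end{document}
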